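\documentclass{amsart}
\usepackage{amssymb, amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\n}{{\mathbb N}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\br}{\mathbf{r}}

\begin{document}
\title[New regular quadratic forms have bounded rank]{An elementary proof that new regular quadratic forms have bounded rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A positive definite integral quadratic form is regular if the integers it represents are exactly those it represents locally. Such a form is new if each of its proper subforms misses one of these integers. M.~Kim and B.-K.~Oh proved that new regular forms have absolutely bounded rank. We give a short proof of their theorem. One application of Hensel's lemma, the same at every prime, replaces their case analysis of Jordan decompositions. The finiteness results that we need are proved directly, from nothing deeper than the Hasse--Minkowski theorem and the four-square theorem.
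\end{abstract}
\maketitle

\section{Introduction}

Let
$$
f(x_1,\dots,x_k)=\sum_{i,j=1}^k a_{ij}x_ix_j \qquad (a_{ij}=a_{ji}\in\z)
$$
be a positive definite quadratic form. Following Dickson \cite{Di}, one calls $f$ {\it regular} if every positive integer that is a value of $f$ over each $\z_p$ is a value of $f$ over $\z$. Up to equivalence and scaling, the regular forms of rank $3$ are finite in number (Watson \cite{W0}), while those of rank $4$ are not (Earnest \cite{Ea}). Regular forms of arbitrarily large rank are obtained by adding variables to a sum of four squares, but the added variables produce no further values. This suggests restricting attention to {\it new} regular forms, those whose set of values is not the set of values of any proper subform. Chan, Earnest and Oh \cite{CEO} bounded the rank under a stronger notion of newness, and M.~Kim and Oh \cite{KO} then showed that one absolute constant bounds the rank of all new regular forms.

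The purpose of this article is to give a simpler proof of the theorem of Kim and Oh (Theorem \ref{thmmain}). We keep their plan. It splits the represented integers into boundedly many local square classes, removes a large square factor from each class, and applies to what remains the existence of finite universality criterion sets \cite[Theorem 3.3]{KKO}. The difficulty is to show that inner products stay integral when the square factor is removed. In \cite{KO} this is done by describing the $\z_p$-lattices for which the factor can be large. That description uses the bound of \cite[Corollary 3.2]{CEO} for a ternary sublattice, O'Meara's local representation theorems \cite{OM2}, and a long examination of dyadic Jordan decompositions.

No such description is needed. Two vectors that violate the required divisibility represent, by Hensel's lemma, a whole ideal of $\z_p$. So the divisibility is automatic if the square factor is measured against the largest ideal that is represented (Lemma \ref{lemkey}). A reader who grants \cite[Lemma 3.1]{CEO} and \cite[Theorem 3.3]{KKO}, both of which are quoted in \cite{KO}, needs only Lemma \ref{lemkey} and Section 4. The rest of the article removes these two inputs as well. Lemma \ref{lemprime} replaces the first, and Section 3 proves the second for sets of integers, without the asymptotic local-global principle. As in \cite{KO}, we do not obtain a numerical value for the bound on the rank.

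We use the language of lattices, as in \cite{OM}. A {\it $\z$-lattice} $L$ is a free $\z$-module of finite rank with a positive definite symmetric bilinear form $B:L\times L\to\z$. We put $Q(\bx)=B(\bx,\bx)$ and $L_p=L\otimes\z_p$, and we write $\det L$ for the Gram determinant and $L^{\#}$ for the dual of $L$. The lattice $L$ is {\it primitive} if $B(L,L)$ generates $\z$. It is {\it regular} if $Q(L)$ contains every positive integer that lies in $Q(L_p)$ for all primes $p$. A regular $L$ is {\it new} if $Q(M)\ne Q(L)$ for every proper sublattice $M$. Scaling the form affects neither regularity nor newness, so it suffices to treat primitive lattices. The set of positive integers is denoted by $\n$.

Apart from the four-square theorem, we use the following textbook facts on quadratic forms.
\begin{itemize}
\item[(F1)] A nondegenerate quadratic space over $\q_p$ is isotropic if its dimension is at least $5$, and represents all of $\q_p$ if its dimension is at least $4$ \cite[\S63]{OM}.
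\item[(F2)] For odd $p$, a unimodular $\z_p$-lattice represents all units if its rank is at least $2$, and all of $\z_p$ if its rank is at least $3$ \cite[92:1b]{OM}.
\item[(F3)] A positive definite space over $\q$ of dimension at least $4$ represents $1$. This follows from (F1) and the Hasse--Minkowski theorem \cite[\S66]{OM}.
\end{itemize}

\section{The largest ideal represented by a $\z_p$-lattice}

Let $L$ be a $\z$-lattice of rank at least $4$. By (F1), the set $Q(L_p)$ meets each of the finitely many square classes of $\q_p^{\times}$, so it contains all elements of sufficiently large order. Hence we may define
$$
e_p=e_p(L)=\min\{e\ge 0 : p^e\z_p\subseteq Q(L_p)\}
\quad\text{and}\quad
N=N(L)=\prod_p p^{e_p}.
$$
The product is finite, because $e_p=0$ for $p\nmid 2\det L$ by (F2).

\begin{lem}\label{lemkey}
Let $d$ be a positive divisor of $N$ and let $\bx,\by\in L$. If $d$ divides $Q(\bx)$ and $Q(\by)$, then $d$ divides $2B(\bx,\by)$.
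\end{lem}

\begin{proof}
Put $b=2B(\bx,\by)$ and suppose that $\ord_p b<\ord_p d$ for some prime $p$. Then
$$
\frac{Q(\bx+t\by)}{b}=\frac{Q(\bx)}{b}+t+\frac{Q(\by)}{b}\,t^2
$$
is a polynomial in $\z_p[t]$ congruent to $t$ modulo $p$. By Hensel's lemma it takes every value in $\z_p$. Thus $b\z_p\subseteq Q(L_p)$, which contradicts $\ord_p b<\ord_p d\le e_p$.
\end{proof}

\begin{lem}\label{lemprime}
If $L$ is primitive and regular, then $e_p=0$ for every prime $p>17^2$.
\end{lem}

\begin{proof}
Put $d=N/p^{e_p}$. At each prime $q\ne p$, all multiples of $d$ lie in $Q(L_q)$. So by regularity, for $n\in\n$,
\begin{equation}\label{eqlocal}
dn\in Q(L)\quad\text{if and only if}\quad dn\in Q(L_p).
\end{equation}
Since $L$ is primitive and $p$ is odd, $L_p$ represents a unit. Hence there is a sign $\epsilon$ such that $dn\in Q(L)$ for all $n\in\n$ with $\left(\frac np\right)=\epsilon$.

Let $n$ be the least such integer. We recall the classical bound $n<\sqrt p+1$. If $\epsilon=1$, then $n=1$. If $\epsilon=-1$ and $k=\lceil p/n\rceil$, then $0<kn-p<n$, so $kn$ is a quadratic residue, $k$ is a nonresidue, and $n\le k<p/n+1$. As $p>17^2$, it follows that
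$$
16n<(\sqrt p-1)(\sqrt p+1)=p-1.
$$

Define $n'$ by $0<n'<p$ and $16nn'\equiv1\pmod p$. Then $\left(\frac{n'}p\right)=\epsilon$, so there are $\bx,\by\in L$ with $Q(\bx)=dn$ and $Q(\by)=dn'$. The number $b=2B(\bx,\by)/d$ is an integer by Lemma \ref{lemkey}, and $4b^2\le16nn'<(p-1)^2$ by the Cauchy--Schwarz inequality. So $1\pm2b$ are odd integers of absolute value less than $p$, and
$$
16nn'-4b^2\equiv(1-2b)(1+2b)\not\equiv0\pmod p.
$$
The left side is $16/d^2$ times the Gram determinant of $\bx,\by$. By (F2), $L_p$ represents all units.

Now \eqref{eqlocal} gives vectors $\bx_1,\bx_2,\bx_3\in L$ of norms $d,2d,15d$, and the matrix $G=\bigl(2B(\bx_i,\bx_j)/d\bigr)$ is integral by Lemma \ref{lemkey}. On $\q\bx_1+\q\bx_2$ the form $Q/d$ is $X^2+aXY+2Y^2$ with $a\in\{0,\pm1,\pm2\}$. It is thus rationally equivalent to $X^2+2Y^2$, $X^2+7Y^2$ or $X^2+Y^2$. The first of these is anisotropic modulo $5$ and the other two are anisotropic modulo $3$, so none represents $15$ over $\q$. Hence $\bx_1,\bx_2,\bx_3$ are linearly independent, and Hadamard's inequality gives
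$$
0<\det G\le2\cdot4\cdot30<p.
$$
So $L_p$ contains a unimodular ternary lattice, and $e_p=0$ by (F2).
\end{proof}

\begin{rmk}
Lemma \ref{lemkey} says that $\{\bx\in L: d\mid Q(\bx)\}$ is a lattice. This is an iterated form of a known property of Watson's transformations \cite{W1}; see \cite[Lemma 3.2]{CM}, and \cite{KP} for number fields. The hyperbolic plane implicit in its proof also occurs in \cite[Lemmas 2.8 and 2.9]{KO}, where it is excluded by comparison with an anisotropic ternary sublattice. With an unspecified constant in place of $17^2$, Lemma \ref{lemprime} is the consequence of \cite[Lemma 3.1]{CEO} recorded in \cite[Remark 2.4]{KO}. The last paragraph of its proof is the beginning of the usual escalation \cite{Bh}.
\end{rmk}

\section{Finite universality criterion sets}

Let $S\subseteq\n$. A subset $T$ of $S$ is a {\it criterion set} for $S$ if every $\z$-lattice that represents all elements of $T$ represents all elements of $S$. That a finite criterion set always exists is a theorem of Bhargava, and a special case of \cite[Theorem 3.3]{KKO}. The proofs known to us (see also \cite{KKR,KR}) rest on the asymptotic local-global principle of Tartakowsky and of Hsia, Kitaoka and Kneser \cite{HKK}. From the arithmetic proofs of that principle \cite{HKK,HI} we borrow the device of choosing a vector with norm in a given residue class and representing the remainder on its orthogonal complement. Since we may take the rank as large as we please, the four-square theorem suffices for the remainder.

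\begin{lem}\label{lemcong}
Let $V$ be a $\z$-lattice of rank $5$, let $c=4(\det V)^2$, and let $\lambda:V\to\z$ be linear. For any $n\in c\z$ and $D\in\n$, there is a vector $\bv\in V$ with $Q(\bv)+\lambda(\bv)\equiv n\pmod D$.
\end{lem}

\begin{proof}
By the Chinese remainder theorem, it suffices to solve $Q(\bv)+\lambda(\bv)=n$ in each $V_p$. Put $\delta=\det V$. By (F1), $V_p$ has a primitive isotropic vector $\bx$. Since $\delta V_p^{\#}\subseteq V_p$, some $\bw\in V_p$ has $B(\bx,\bw)=\delta$. Then $\by=2\delta\bw-Q(\bw)\bx$ satisfies $Q(\by)=0$ and $2B(\bx,\by)=c$. For $\bv=s\bx+t\by$ our equation reads
$$
cst+\alpha s+\beta t=n,\qquad\text{where }\alpha=\lambda(\bx),\ \beta=\lambda(\by).
$$
By symmetry we may assume $\ord_p\alpha\le\ord_p\beta$. If $\ord_p\alpha\le\ord_p c$, take $t=0$ and $s=n/\alpha$. Otherwise take $t=1$ and $s=(n-\beta)/(c+\alpha)$. In both cases $s\in\z_p$.
\end{proof}

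\begin{lem}\label{lemchain}
Let $M_1\subseteq M_2\subseteq\cdots$ be $\z$-lattices with union $M$. Then $Q(M_k)=Q(M)$ for some $k$.
\end{lem}

\begin{proof}
If the ranks are bounded, the chain is stationary, because a proper inclusion of lattices of equal rank lowers the determinant. Otherwise $M$ contains an orthogonal sum $U\perp V$ of lattices of ranks $8$ and $5$. Let $c=4(\det V)^2$. The orthogonal projection $\pi$ onto $\q U$ maps $M$ into $U^{\#}$. Fix a set $R$ of representatives for the finite group $U^{\#}/cU$, and put
$$
X=\{\bx\in M:\pi(\bx)\in R\}.
$$

For each $\br\in R$, the space $\q U\cap\br^{\perp}$ has dimension at least $7$, so four applications of (F3) give four orthonormal vectors in it. Choose $g\in\n$ such that $g$ times each of these finitely many vectors lies in $U$, and let $D=g^2$. Every $\bx\in X$ is then orthogonal to four mutually orthogonal vectors of norm $D$ in $U$. By the four-square theorem,
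\begin{equation}\label{eqprog}
Q(\bx)+Dj\in Q(\z\bx+U)\quad\text{for all $\bx\in X$ and all integers $j\ge0$}.
\end{equation}

Next, $Q(X)$ meets every residue class modulo $D$ that $Q(M)$ meets. Indeed, given $\by\in M$, choose $\bz\in(\by+cU)\cap X$. Then $Q(\by)-Q(\bz)\in c\z$, so Lemma \ref{lemcong} with $\lambda=2B(\bz,\cdot)$ gives $\bv\in V$ with $Q(\bz+\bv)\equiv Q(\by)\pmod D$. Moreover $\bz+\bv\in X$, since $\pi(\bv)=0$.

Choose one vector of $X$ for each of these residue classes. By \eqref{eqprog}, any $M_k$ containing $U$ and the chosen vectors represents all but finitely many elements of $Q(M)$. A later $M_k$ represents the remaining ones too.
\end{proof}

The last step is the standard escalation argument, phrased with K\H{o}nig's lemma as in \cite{KR}.

\begin{thm}\label{thmcrit}
Every set $S\subseteq\n$ has a finite criterion set.
\end{thm}

\begin{proof}
Suppose not. Then $S=\{s_1,s_2,\dots\}$ is infinite. Let $\mathcal G_k$ be the set of Gram matrices of tuples $\bx_1,\dots,\bx_k$, in arbitrary $\z$-lattices, such that $Q(\bx_i)=s_i$ for all $i$ and $S\not\subseteq Q(\z\bx_1+\dots+\z\bx_k)$. Each $\mathcal G_k$ is nonempty by assumption, and finite because $B(\bx_i,\bx_j)^2\le s_is_j$. Deleting the last row and column maps $\mathcal G_{k+1}$ to $\mathcal G_k$. By K\H{o}nig's lemma there is a sequence of matrices $G_k\in\mathcal G_k$, each extending the one before. The Gram matrix of a tuple determines the lattice it generates, so we obtain $\z$-lattices $M_1\subseteq M_2\subseteq\cdots$ with $s_k\in Q(M_k)$ and $S\not\subseteq Q(M_k)$ for all $k$. This contradicts Lemma \ref{lemchain}.
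\end{proof}

\section{A bound for the rank of new regular $\z$-lattices}

Let $A$ consist of $2$ and of all primes that divide $N(L)$ for some primitive regular $\z$-lattice $L$ of rank at least $4$. By Lemma \ref{lemprime}, $A$ is finite; put $P=\prod_{p\in A}p$. Consider the positive integers $s$ with $\ord_p s\le1$ for all $p\in A$, and call two of them equivalent if their quotient is the square of a unit of $\z_p$ for all $p\in A$. There are finitely many equivalence classes $S_1,\dots,S_h$, and every positive integer has the form $u^2s$ with $u\in\n$ and $s$ in some $S_i$. By Theorem \ref{thmcrit}, we may choose finite sets $T_i\subseteq S_i$ such that $P^2T_i$ is a criterion set for $P^2S_i$. The number
$$
C=|T_1|+\dots+|T_h|
$$
is an absolute constant, and $C\ge h\ge 8$.

\begin{thm}\label{thmmain}
Every regular $\z$-lattice $L$ has a sublattice $M$ of rank at most $C$ with $Q(M)=Q(L)$. In particular, every new regular $\z$-lattice has rank at most $C$.
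\end{thm}

\begin{proof}
We may assume that $L$ is primitive and has rank at least $4$. Fix $i$ and take $s\in S_i$. For $p\in A$, let $k_p$ be the least integer $k\ge0$ with $p^{2k}s\in Q(L_p)$. It does not depend on the choice of $s\in S_i$, and $2k_p\le e_p+1$ by the definition of $e_p$. Put $m=\prod_{p\in A}p^{k_p}$, so that $m^2\mid PN$. Since $L$ is regular and $Q(L_p)=\z_p$ for $p\notin A$, we have, for all $u\in\n$ and $s\in S_i$,
\begin{equation}\label{eqclass}
u^2s\in Q(L)\quad\text{if and only if}\quad m\mid u.
\end{equation}

For each $t\in T_i$ choose $\bx_t\in L$ with $Q(\bx_t)=m^2t$, and let $K_i$ be the sublattice generated by these vectors. Put $d=\gcd(m^2,N)$, so that $m^2\mid Pd$. By Lemma \ref{lemkey}, $d$ divides $2B(\bx_t,\bx_{t'})$ for all $t,t'\in T_i$. As $P$ is even, $m^2$ divides $P^2B(\bx_t,\bx_{t'})$. Thus $B$ is integral on $\frac Pm K_i\subseteq\q L$, which is therefore a $\z$-lattice. It represents $P^2T_i$, hence all of $P^2S_i$. So $K_i$ represents $m^2S_i$, and by \eqref{eqclass} it represents every element of $Q(L)$ of the form $u^2s$ with $s\in S_i$.

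Therefore $M=K_1+\dots+K_h$ satisfies $Q(M)=Q(L)$, and it is generated by at most $C$ vectors. If $L$ is new, then $L=M$.
\end{proof}

\begin{rmk}
Theorem \ref{thmmain} contains the bound $\sum_\eta t_\eta$ in the form stated in \cite[Theorem 3.1]{KO}. Our set $A$ is the set $A$ of that paper, which contains $2$ because of the lattice $E_8$. The sets $P^2S_i$ are those sets $S_\eta$ of \cite{KO} for which every coordinate of $\eta$ has order $2$ or $3$. With the same choice of criterion sets, $C$ is thus a subsum of $\sum_\eta t_\eta$.
\end{rmk}

\end{document}
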